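\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Spectra of long-range complex Jacobi matrices]{A description of the discrete spectra of long-range complex Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Complex Jacobi matrices are considered which differ from the discrete laplacian by an operator of class $\mathcal S_p$, $1<p<\infty$, or by entries of order $|n|^{-\alpha}$, $0<\alpha\le1$. For each class we find necessary and sufficient conditions for a sequence with no limit points at $\pm1$ to be the whole discrete spectrum, multiplicities included. The spectra are the zero sets of a growth class in the unit disk, and they are also described by sums of Lieb--Thirring type over subharmonic functions. The criteria hold for all such sequences on the whole line, and for sequences approaching $[-1,1]$ from one side on the half line. The Hilbert--Schmidt and Coulomb cases are included.

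Bibliography: 21 references.
\end{abstract}

\maketitle

\section{Introduction.}

B.S. Pavlov [1,2] showed that the eigenvalues of a nonselfadjoint Schr\"odinger operator can accumulate inside the continuous spectrum, and found the rate of decay which rules this out. The discrete theory deals with the Jacobi matrices
$$(Ju)_n=a_{n-1}u_{n-1}+b_nu_n+c_nu_{n+1},$$
semi-infinite ($n\ge0$, $u_{-1}=0$) or doubly infinite, with complex entries such that
$$d_n:=\left|a_n-\tfrac12\right|+|b_n|+\left|c_n-\tfrac12\right|\to0 .$$
The matrix with $d_n\equiv0$ is denoted by $J_0$. The discrete spectrum $\sigma_d(J)$ is the sequence of eigenvalues off $[-1,1]$, repeated according to algebraic multiplicity, and $E_J$ is its limit set. The following two results are due to I. Egorova and L. Golinskii [3] and to M. Hansmann [4].

\noindent{\bf Theorem EG.} {\it For a semi-infinite $J$ the bound $d_n=O(\exp(-cn^{1/2}))$ implies $E_J=\emptyset$. With any smaller exponent in place of $1/2$, the set $E_J$ can be any single point of $(-1,1)$.}

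\noindent{\bf Theorem H.} {\it If $p\ge1$ and $\sum d_n^p<\infty$, then $\sum_{\lambda\in\sigma_d(J)}\operatorname{dist}(\lambda,[-1,1])^p<\infty$.}

Egorova and Golinskii asked which closed sets occur as $E_J$ in a given class of matrices. Later work addressed the finer problem of how the eigenvalues can approach these sets. For fast decay, the number of eigenvalues was estimated in [5]. For slow decay, inequalities of Lieb--Thirring type were obtained in [4,6,7], and the optimal weights in such inequalities were studied in [8,9]. Sparse potentials with eigenvalues near prescribed points, and possibly with others, were constructed in [10,11]. These results give necessary conditions and examples. Our aim is to decide exactly which sequences occur.

We write $J\in\mathcal L(p)$, $1<p<\infty$, if $\sum d_n^p<\infty$, that is, $J-J_0\in\mathcal S_p$. We write $J\in\mathcal Q(\alpha)$, $0<\alpha\le1$, if $d_n=O(|n|^{-\alpha})$. An infinite bounded sequence $Z=\{\lambda_j\}\subset\mathbb C\setminus[-1,1]$ is called {\it interior} if its limit set $Z'$ lies in $(-1,1)$. It is {\it one-sided} if all but finitely many $\lambda_j$ lie in the same half-plane $\pm\im\lambda>0$. Throughout,
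$$\lambda=x+iy=\tfrac12(z+z^{-1}),\qquad \lambda_j=\tfrac12(z_j+z_j^{-1}),\quad |z_j|<1 .$$
Zeros are always counted with multiplicity. A {\it test function} is a nonnegative subharmonic function $G$ in the square $Q=\{|x|<1,\ |y|<1\}$. We put $I_G(y)=\int_{-1}^1G(x+iy)\,dx$. In the sums $\sum G(\lambda_j)$ the finitely many points outside $Q$ are omitted.

\begin{theorem}
Let $1<p<\infty$. For an interior sequence $Z$ the following are equivalent.

{\rm(a)} $Z=\sigma_d(J)$ for a doubly infinite matrix $J\in\mathcal L(p)$.

{\rm(b)} $\{z_j\}$ is the zero set of a function $f$ analytic in the unit disk with $\log|f(z)|\le M(1-|z|)$, where $M\ge1$ is nonincreasing and
\begin{equation}\label{maj}
\int_0^1M(t)\,t^{p-2}\,dt<\infty .
\end{equation}

{\rm(c)} $\sum_jG(\lambda_j)<\infty$ for every test function with $\|G\|:=\sup_{y\ne0}|y|^{-p}I_G(y)<\infty$.

\noindent If $Z$ is one-sided, these conditions are also equivalent to

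{\rm(a$'$)} $Z=\sigma_d(J)$ for a semi-infinite matrix $J\in\mathcal L(p)$ with $a_n=c_n\ne0$.
\end{theorem}

Put $M_\alpha(t)=1+\int_{\min(t,1)}^1s^{-1/\alpha}ds$. For small $t$ this function is of order $t^{1-1/\alpha}$ if $\alpha<1$, and of order $\log(1/t)$ if $\alpha=1$.

\begin{theorem}
Theorem $1$ holds for the class $\mathcal Q(\alpha)$, $0<\alpha\le1$, with $(\ref{maj})$ replaced by $M\le CM_\alpha$ and with $\|G\|:=\int_{-1}^1|y|^{-1-1/\alpha}I_G(y)\,dy$.
\end{theorem}

For interior sequences Theorem H corresponds to the single test function $|y|^p$.

For $\alpha=1$ condition (b) describes the zero sets of the class $A^{-\infty}$, which were found by B. Korenblum [12]. Thus an interior sequence is the spectrum of a doubly infinite matrix with $d_n=O(1/|n|)$ if and only if
$$\sum_{z_j\in S_F}(1-|z_j|)\le C\sum_k|l_k|\log\frac{e}{|l_k|}$$
for all nonempty finite subsets $F$ of the unit circle. Here $|l_k|$ are the normalized lengths of the adjacent arcs of $F$, and $S_F$ is the union of the Stolz angles of a fixed opening with vertices in $F$. In particular, Blaschke sequences are allowed. So {\it every compact subset of $(-1,1)$ is the limit set $E_J$ of a semi-infinite matrix with $d_n=O(1/n)$.}

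For $1<p\le2$ and nontangential convergence the criterion reduces to one series, and $p=2$ turns out to be critical. Put $\varphi_p(t)=t$ for $p<2$ and $\varphi_2(t)=t/\log(2+1/t)$.

\begin{theorem}
Let $1<p\le2$. An interior sequence with $\sum_j\varphi_p(|\im\lambda_j|)<\infty$ satisfies the conditions of Theorem $1$. If $\lambda_j$ tends nontangentially to a point of $(-1,1)$, the convergence of this series is also necessary.
\end{theorem}

The assumption that $Z$ is one-sided cannot be dropped from Theorem 2. On the half line the eigenvalues above and below the interval obstruct each other.

\begin{theorem}
Let $J\in\mathcal Q(\alpha)$ be semi-infinite and $\rho<1$. Denote by $N^\pm(\nu,r)$ the number of its eigenvalues in the disk $|\lambda-\nu\mp ir|\le r/2$. Then for $-\rho\le\nu\le\rho$ and small $r$
$$\min\{N^+(\nu,r),N^-(\nu,r)\}\le CM_\alpha(r).$$
\end{theorem}

For example, the points $\pm i2^{-k}$ with multiplicities $[2^k/k^2]$ form the spectrum of a doubly infinite matrix in $\mathcal Q(1)$, but not of a semi-infinite matrix in $\mathcal Q(\alpha)$ with $\alpha>1/2$.

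Two cases remain open: accumulation at $\pm1$, and the description of two-sided spectra of semi-infinite matrices. The doubly infinite matrices that we construct are orthogonal sums of two semi-infinite ones.

In Section 2 we bound perturbation determinants, following the general approach of [3,6]. Section 3 proves the equivalence of (b) and (c). The duality used there belongs to the theory of representing measures and zero sets developed by B. Khabibullin [13]. Section 4 studies a dissipative model matrix. Imaginary barriers served as examples in [8,9]. Ours is analytic in $n$, a property known to suppress reflection (see [14], and [15] for the lattice). In Section 5 we write down a Weyl function with poles $Z$ and compare its matrix with the model. This uses the Fokas--Its--Kitaev problem [16] in a $\db$ form, as in [17]. Theorems 3 and 4 are proved in Section 6. Standard facts on Weyl functions are collected in the Appendix.

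\section{Perturbation determinants and local growth bounds.}

In Sections 2--5 one of the classes $\mathcal L(p)$, $\mathcal Q(\alpha)$ is fixed. A {\it majorant} is a nonincreasing function $M\ge1$ on $(0,\infty)$ which satisfies (\ref{maj}), respectively $M\le CM_\alpha$. If $M$ is a majorant, so is $CM(t/C)$ for $C\ge1$. We fix an integer $q>p$, respectively $q>1/\alpha$, and put $\Pi(\rho,h)=\{|x|<\rho,\ 0<y<h\}$. All the statements of Theorems 1 and 2 will be compared with the following local condition.

\smallskip
\noindent(L) {\it There are $\rho<1$ with $Z'\subset(-\rho,\rho)$, $h>0$ and a majorant $M$ such that each of the sequences $Z\cap\Pi(\rho,h)$, $\overline Z\cap\Pi(\rho,h)$ is the zero set of a function $f$ analytic in $\Pi(\rho,h)$ with $\log|f|\le M(y)$.}

\begin{lemma}\label{det}
Let $J'$ be a Jacobi matrix with $d'_n\le t$ for all $n$. Let $J''$ differ from $J'$ in finitely many entries, and $\|J''\|\le R$. Then for $|x|\le\rho<1$ and $C_0t\le y\le1$
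$$\log\left|\det (J''-\lambda)(J'-\lambda)^{-1}\right|\le C\sum_{j,k}|J''_{jk}-J'_{jk}| ,$$
where $C_0$ and $C$ depend only on $\rho$ and $R$.
\end{lemma}

\noindent{\it Proof.} We have $\|J'-J_0\|\le3t\le y/2$. So the resolvents of the finite sections of $J'$ are uniformly bounded and converge strongly. The determinant is therefore the limit of the ratios of the determinants of finite sections.

Number the rows of a section from $0$, and let $\pi_n$ be the leading minors of $2(\lambda-J)$. Then
$$\pi_{n+1}=2(\lambda-b_n)\pi_n-4a_{n-1}c_{n-1}\pi_{n-1},\qquad \pi_0=1,\quad\pi_{-1}=0 .$$
Take $|z|<1$, so that $|z|^{-1}-|z|\ge2y$. The vector $X_n=(\pi_n-z\pi_{n-1},\ \pi_n-z^{-1}\pi_{n-1})^T$ satisfies
\begin{equation}\label{step}
X_{n+1}=\left(\operatorname{diag}(z^{-1},z)+B_n\right)X_n,\qquad X_0=(1,1)^T,
\end{equation}
where $B_n$ is linear in $b_n$ and $4a_{n-1}c_{n-1}-1$, with bounded coefficients.

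For $J'$ we have $B'_n=O(t)$. If $C_0$ is large, the cone $|X^{(2)}|\le|X^{(1)}|$ is invariant. Hence $X'_n=\mu_0\cdots\mu_{n-1}(1,s_n)^T$ with $|s_n|\le1$ and $\mu_n=z^{-1}+O(t)$. In the moving basis $(1,s_n)^T$, $(0,1)^T$ the step (\ref{step}) has the matrix
$$\begin{pmatrix}\mu_n&O(t)\\0&z+O(t)\end{pmatrix},$$
whose $\ell^1$ operator norm is $|\mu_n|$. For $J''$ this norm is at most $|\mu_n|(1+C\|B''_n-B'_n\|)$.

Let $(\alpha_n,\beta_n)$ be the coordinates of $X''_n/(\mu_0\cdots\mu_{n-1})$ in the moving basis. Then $|\alpha_n|\le\prod_k(1+C\|B''_k-B'_k\|)$, and $\beta_n$ decays geometrically beyond the last altered entry. Since $(z^{-1}-z)\pi_n=z^{-1}X_n^{(1)}-zX_n^{(2)}$, we get $\pi''_n/\pi'_n=\alpha_n+O(\beta_n/y)$. The lemma follows. \hfill$\square$

\begin{proposition}\label{nec}
Let $J$ be a semi-infinite or doubly infinite matrix of the class, and $\rho<1$. For some $h>0$ its eigenvalues in $\Pi(\rho,h)$ form the zero set of an analytic function $f$ with
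\begin{equation}\label{growth}
\log|f|\le C\sum_nd_n\min(1,d_n/y)^q .
\end{equation}
Consequently each of {\rm(a)}, {\rm(a$'$)} implies {\rm(L)}.
\end{proposition}

\noindent{\it Proof.} We use Lemma \ref{det} with a slightly larger $\rho$. Take a small $t_0$ and put $t_k=2^{-k}t_0$, $\tau_k=2C_0t_k$, $h=\tau_0$. For $k\ge0$ let $J^{k}$ be obtained from $J$ by replacing $(a_n,b_n,c_n)$ with $(\frac12,0,\frac12)$ whenever $d_n>t_k$. For $y>C_0t_k$ the zeros of $f_k=\det(J-\lambda)(J^k-\lambda)^{-1}$ are the eigenvalues of $J$ [18, Chap.~IV.3], and
$$\log|f_k|\le C\sum_{d_n>t_k}d_n .$$
The function $g_k=\log|f_{k+1}/f_k|$ is harmonic there. Applying the lemma to $J^k$ and $J^{k+1}$ in both orders, we get
$$|g_k|\le C\sigma_k,\qquad \sigma_k:=\sum_{t_{k+1}<d_n\le t_k}d_n .$$
The Taylor polynomial
$$\tilde g_k(\lambda)=\sum_{l<q}\frac{(-\tau_k)^l}{l!}\,\partial_y^lg_k(\lambda+i\tau_k)$$
is harmonic in the whole of $\Pi(\rho,h)$. The interior bounds for derivatives of harmonic functions give $|\tilde g_k|\le C\sigma_k$ there, and $|g_k-\tilde g_k|\le C\sigma_k(t_k/y)^q$ for $y\ge\tau_k$. The expression
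$$\log|f_k|-\sum_{j<k}\tilde g_j+\sum_{j\ge k}(g_j-\tilde g_j),\qquad y>\tau_k,$$
does not depend on $k$. It therefore equals $\log|f|$, where $f$ is analytic in $\Pi(\rho,h)$ and has the required zeros. Taking the least $k$ with $\tau_k<y$ gives (\ref{growth}).

For $J\in\mathcal Q(\alpha)$ the right side of (\ref{growth}) is $O(M_\alpha(y))$. For $J\in\mathcal L(p)$ its integral against $y^{p-2}dy$ is at most $C\sum d_n^p$. The lower half-plane is treated by complex conjugation. \hfill$\square$

\section{Zero sets and subharmonic test functions.}

We first cut off a function $f$ from (L). Choose $\rho_1<\rho_2<\rho$ with $Z'\subset(-\rho_1,\rho_1)$. For every $s>0$ there is $\chi_0\in C^\infty(\mathbb C)$ such that $0\le\chi_0\le1$ on $\mathbb R$, $\chi_0=1$ for $|x|\le\rho_1$, $\chi_0=0$ for $|x|\ge\rho_2$, and
\begin{equation}\label{flat}
|\db\chi_0|\le C\exp(-|y|^{-s}),\qquad |y|\le1 .
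\end{equation}
This is the pseudoanalytic extension of a Gevrey cutoff function [19]. We take $s$ so large that $M(y)/y=O(y^{-s/2})$. Put
$$\Omega=\{|x|\le\rho_2,\ 0<y\le h_2\},\qquad \Gamma=\Omega\setminus\Pi(\rho_1,h_1).$$
The heights $h_1<h_2<1/2$ are chosen so that the arch $\Gamma$ contains no point of $Z$, and they can be taken arbitrarily small. Fix a branch of $\log f$ on $\Gamma$. Let $\chi=\chi_0(\lambda)\chi_1(y)$, where $\chi_1$ is smooth and decreases from $1$ to $0$ on $[h_1,h_2]$. Define
\begin{equation}\label{F}
F=f\ \text{ in }\Pi(\rho_1,h_1),\qquad F=\exp(\chi\log f)\ \text{ on }\Gamma,\qquad F=1\ \text{ off }\Omega .
\end{equation}

\begin{lemma}\label{loc}
We have $|\log f|\le CM(y/2)/y$ on $\Gamma$, and
\begin{equation}\label{Fb}
\log|F|\le C_*M(y/2)+C\quad\text{in }\Omega,
\end{equation}
where $C_*$ does not depend on $h_1,h_2$. There is a bounded continuous function $u$ on $\mathbb C$, analytic off $\overline\Gamma$, with $u(\infty)=0$ and $\db u$ bounded, such that $e^uF$ is analytic off $[-\rho_2,\rho_2]$.
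\end{lemma}

\noindent{\it Proof.} The legs of the arch lie in two fixed rectangles free of zeros. For small $y$ apply the Borel--Carath\'eodory inequality in the disk with a fixed small radius $\delta$ and center $x+i(\delta+y/2)$. There $\log|f|\le M(y/2)$, and the first bound follows. Since $\chi_0(\lambda)=\chi_0(x)+O(y)$, we get (\ref{Fb}). A change of $h_1,h_2$ alters the branch on a leg by a constant, and this affects only the additive term in (\ref{Fb}).

By (\ref{flat}) the function $\db F/F=\db\chi\cdot\log f$ is bounded on $\Gamma$. Let $u$ be the Cauchy transform of $-\mathbf 1_\Gamma\,\db\chi\cdot\log f$. Then $\db(e^uF)=0$ off $[-\rho_2,\rho_2]$. \hfill$\square$

\begin{proposition}\label{equiv}
For an interior sequence the conditions {\rm(L)}, {\rm(b)} and {\rm(c)} are equivalent.
\end{proposition}

\noindent{\it Proof.} Over compact subsets of $(-1,1)$ we have $1-|z|\asymp|y|$, so (b) implies (L). Conversely, multiply $e^uF$ by the analogous function for the lower half-plane, and by a polynomial in $z$ for the remaining points of $Z$. This gives (b).

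(L)$\Rightarrow$(c). Let $\|G\|<\infty$. By symmetry we consider only the upper half-plane. The mean value inequality shows that $G\to0$ as $y\to0$, locally uniformly in $x$. Take $\varphi\in C_0^\infty(Q)$ with $\varphi\ge0$ and $\varphi=1$ near $\overline\Omega$. Passing to $(G-\delta)_+$ and regularizing, we may assume that near $\operatorname{supp}\varphi$ the function $G$ is smooth and vanishes for $y$ below some positive level.

The function $V=\log|e^uF|$ is harmonic near $\operatorname{supp}\nabla\varphi$, and $V\le M_1(y)$ for $y>0$ with a majorant $M_1$ which is smooth on $(0,1)$. In the class $\mathcal Q(\alpha)$ we take $M_1=CM_\alpha$. In the class $\mathcal L(p)$ we average over dilations, so that $M_1+y|M_1'|+y^2|M_1''|$ is bounded by a majorant. Green's formula gives
\begin{align*}
2\pi\sum_{\lambda_j\in\Omega}G(\lambda_j)&=\iint\varphi V\Delta G-\iint G\,(2\nabla V\cdot\nabla\varphi+V\Delta\varphi)\\
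&\le\iint G\,\Delta(\varphi M_1)+C\iint G\le C\int_0^1I_G\,(M_1+|M_1'|+|M_1''|)\,dy .
\end{align*}
The right side is at most $C\|G\|$, and this bound survives the removal of the regularization.

(c)$\Rightarrow$(L). First of all,
\begin{equation}\label{unif}
\sum_jG(\lambda_j)\le C\|G\|
\end{equation}
for all test functions. Otherwise there are $G_k$ with $\|G_k\|\le2^{-k}$ and $\sum_jG_k(\lambda_j)\ge1$. By the mean value inequality $\sum G_k$ converges locally uniformly, and its sum violates (c).

Let $B$ be analytic in the upper half-plane $\mathbb C_+$ with zero set $Z\cap Q\cap\mathbb C_+$. Put $X_\eta=\{|x|\le3,\ \eta\le y\le3\}$, $0<\eta<1$. Call a probability measure $\mu$ on $X_\eta$ {\it representing} if $\int H\,d\mu=H(2i)$ for all $H$ harmonic in $\mathbb C_+$. By Runge's theorem the same then holds for all $H$ harmonic near $X_\eta$. So the function
$$V(\lambda)=\int\log|w-\lambda|\,d\mu(w)-\log|2i-\lambda|$$
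vanishes off $X_\eta$, its positive part $G=V_+$ is a test function, and
\begin{equation}\label{jen}
\int\log|B|\,d\mu-\log|B(2i)|=\sum_{B(\lambda_j)=0}V(\lambda_j)\le C\|G\| .
\end{equation}

To estimate $\|G\|$, let $\lambda\in Q\cap\mathbb C_+$ and use the Weierstrass factor
$$\mathcal E(w,\lambda)=(1-\omega)\exp\Big(\sum_{l=1}^q\frac{\omega^l}{l}\Big),\qquad \omega=\frac{\lambda-\bar\lambda}{w-\bar\lambda},\quad|\omega|\le2 .$$
The difference $\log|\mathcal E|-\log|w-\lambda|$ is harmonic in $w\in\mathbb C_+$. Hence
$$V(\lambda)=\int\log|\mathcal E(w,\lambda)|\,d\mu(w)-\log|\mathcal E(2i,\lambda)| .$$
Here $\log|\mathcal E|\le C|\omega|^{q+1}$, and the last term is $O(y^{q+1})$. Integration in $x$ yields
\begin{equation}\label{IG}
I_G(y)\le Cy^{q+1}\int(y+\im w)^{-q}\,d\mu(w),\qquad y>0 .
\end{equation}

In the class $\mathcal Q(\alpha)$ put $\mathcal K=\{M_\alpha\}$. In the class $\mathcal L(p)$ let $\mathcal K$ be the convex set of continuous nonincreasing functions $M\ge0$ with $\int_0^3M(t)t^{p-2}dt\le1$. In both cases (\ref{IG}) implies
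\begin{equation}\label{dual}
\|G\|\le C\sup_{M\in\mathcal K}\int M(\im w)\,d\mu(w).
\end{equation}
In the first case this is Fubini's theorem. In the second, integration by parts gives $\|G\|\le C\sup_tt^{1-p}\mu\{\im w\le t\}$, and one takes $M$ close to a step function.

Now consider $\int(\log|B|+H-C_1M(\im w))\,d\mu$, where $\mu$ is any probability measure on $X_\eta$, $M\in\mathcal K$, and $H$ is harmonic in $\mathbb C_+$ with $H(2i)=0$. If $\mu$ is not representing, the infimum over $(M,H)$ is $-\infty$. If it is, the infimum is at most $\log|B(2i)|$ by (\ref{jen}) and (\ref{dual}), with $C_1$ independent of $\eta$. The integral is affine and upper semicontinuous in $\mu$, and affine in $(M,H)$. By the minimax theorem there are $M_\eta\in\mathcal K$ and $H_\eta$ with
$$\log|B|+H_\eta\le C_1M_\eta(y)+\log|B(2i)|+1\quad\text{on }X_\eta .$$
The $M_\eta$ are locally bounded, so by the maximum principle the $H_\eta$ are locally bounded above in $\Pi(3,3)$. Let $\eta\to0$ and use the theorems of Helly and Harnack. We get a harmonic function $H$ in $\Pi(3,3)$ such that $\log|B|+H$ is bounded by a majorant. If $\tilde H$ is conjugate to $H$, then $f=B\exp(H+i\tilde H)$ is as required in (L). The sequence $\overline Z$ is treated in the same way. \hfill$\square$

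\section{A dissipative model matrix.}

An {\it envelope} of order $\varepsilon\in(0,1)$ is a function
$$v(n)=\int_{[0,\infty)}n^{-\varepsilon}(n+t)^{\varepsilon-1}\,d\kappa(t),\qquad n\in\mathbb C\setminus(-\infty,0],$$
where $\kappa$ is a nonzero positive measure for which the integral converges. For integer $n$ we write $v_n=v(n)$ and $S_n=v_1+\dots+v_n$. The following properties are read off from the kernel.

\noindent(i) On $(0,\infty)$ the function $nv(n)$ does not decrease and $n^\varepsilon v(n)$ does not increase. Hence $v_1\log n\le S_n\le Cn^{1-\varepsilon}$, $nv_n\le S_n$ and $0\le v_n-v_{n+1}\le v_n/n$.

\noindent(ii) $v$ is the Laplace transform of a positive measure on $(0,\infty)$.

\noindent(iii) $|v(n)|\le C(1+1/|n|)$ for $\re n\ge0$, and $\pi\varepsilon/2\le\pm\arg v(\mp i\xi)\le\pi/2$ for $\xi>0$.

\begin{lemma}\label{env}
For each majorant $M$ there is an envelope $w$ such that $\{w_n\}\in\ell^p$, respectively $w_n=n^{-\alpha}$, and
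$$M(y)\le C(w_1+\dots+w_n)\quad\text{for }y\ge w_n .$$
In particular, $M(y)=O(y^{1-1/\varepsilon})$ as $y\to0$.
\end{lemma}

\noindent{\it Proof.} The function $n^{-\alpha}$ is an envelope. Take $\kappa=\delta_0$ if $\alpha=1$, and $d\kappa=c\,t^{-\alpha}dt$ with $\varepsilon<\alpha$ otherwise.

In the class $\mathcal L(p)$ let $\{u_j\}_{j\ge1}$ be the nonincreasing sequence which takes the value $2^{1-k}$ exactly $\lceil2^kM(2^{-k-1})\rceil$ times, $k\ge0$. Then $\{u_j\}\in\ell^p$ by (\ref{maj}), and $M(y)\le\sum_{u_j>y}u_j$ for $y\le1$. Take $\varepsilon<1/p$ and $\kappa=2\sum_ju_j\delta_j$. Then $w_n\ge u_n$, which gives the bound. The kernel is homogeneous of degree $-1$, and $\int_0^\infty t^{-1/p}(1+t)^{\varepsilon-1}dt<\infty$. So $\{w_n\}\in\ell^p$ by the inequality for homogeneous kernels [20, Chap.~IX]. The last assertion follows from (i). \hfill$\square$

Given an envelope $v$, put $K=16/(\pi\varepsilon)$ and consider the equation
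\begin{equation}\label{model}
\tfrac12(\psi_{n+1}+\psi_{n-1})=\Lambda(n)\psi_n,\qquad \Lambda(n)=\lambda+gv(n),\quad g=K\lambda-i .
\end{equation}
For $n\ge1$ and $\psi_0=0$ this is the eigenvalue equation of a Jacobi matrix $\tilde J$. Its $n$th row has the diagonal entry $iv_n/(1+Kv_n)$ and the off-diagonal entries $1/(2+2Kv_n)$.

\begin{lemma}\label{jost}
In a neighborhood of any compact subset of $\{z\ne0:\ z^2\notin[1,\infty)\}$ equation $(\ref{model})$ has a solution $\psi_n(z)$, analytic in $z$, such that uniformly in $z$
\begin{equation}\label{ratio}
\frac{\psi_n}{\psi_{n-1}}=z\left(1-\frac{2zg}{1-z^2}\,v_n+o(v_n)\right),\qquad n\to\infty .
\end{equation}
Let $z=|z|e^{-i\vartheta}$, $0<\vartheta<\pi$. Then $\psi_n$ extends to a function $\psi(n)$ analytic for $\re n>-1$ and continuous for $\re n\ge-1$, $n\ne-1$. It satisfies $(\ref{model})$ for $\re n\ge0$, $n\ne0$, and
\begin{equation}\label{vert}
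|\psi(\sigma+i\xi)|\le\exp(\vartheta\xi+o(|\xi|)),\qquad |\sigma|\le1,\quad|\xi|\to\infty .
\end{equation}
\end{lemma}

\noindent{\it Proof.} Put $\psi(n-1)/\psi(n)=z^{-1}(1+\phi(n))$ and $(\mathsf T\phi)(n)=\phi(n+1)$. Equation (\ref{model}) becomes
\begin{equation}\label{ric}
\phi=(1-z^2\mathsf T)^{-1}\left[2zgv-\frac{z^2(\mathsf T\phi)^2}{1+\mathsf T\phi}\right].
\end{equation}
We solve it in the Banach algebra of functions $\phi(n)=\int_{(0,\infty)}e^{-ns}d\mu(s)$, $\re n\ge N$, with the norm $\|\phi\|_N=\int e^{-Ns}d|\mu|$. Here $\|v\|_N=v_N\to0$ by (ii). The operator $(1-z^2\mathsf T)^{-1}$ multiplies $\mu$ by the uniformly bounded function $(1-z^2e^{-s})^{-1}$. For large $N$ the iterations of (\ref{ric}) therefore converge to a solution analytic in $z$, and $\|\phi\|_n\le Cv_n$ for all $n\ge N$. Since $(1-z^2e^{-s})^{-1}-(1-z^2)^{-1}=O(1-e^{-s})$, we have
$$\phi(n)=\frac{2zg}{1-z^2}\,v_n+O(v_n-v_{n+1}+v_n^2),$$
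which gives (\ref{ratio}).

Write $\log(1+\phi(n))=\int e^{-ns}d\mu_1(s)$ and put
$$\psi(n)=z^n\exp\left(-\int\frac{e^{-Ns}-e^{-ns}}{e^s-1}\,d\mu_1(s)\right),\qquad\re n\ge N .$$
This function has the required ratios. The integrand is bounded by $e^{-Ns}\min(|n-N|,2/s)$, so the integral is $o(|n|)$ by dominated convergence. It remains to continue $\psi$ to the left by (\ref{model}), using (iii). \hfill$\square$

For $|z|<1$ the solution $\psi_n(z)$ decays exponentially. So the eigenvalues of $\tilde J$ correspond to the zeros of $\psi_0(z)$ in the disk. The next proof is a lattice substitute for complex scaling.

\begin{lemma}\label{fin}
The discrete spectrum of $\tilde J$ is finite.
\end{lemma}

\noindent{\it Proof.} Taking the scalar product of (\ref{model}) with a unit eigenvector, we find $\lambda=(j+is)/(1+Ks)$ with $-1\le j\le1$ and $s>0$. So the eigenvalues lie in the triangle $y>0$, $|x|+Ky\le1$. The function $\psi_0(z)$ is analytic across the unit circle away from $\pm1$, so only finitely many eigenvalues have $|x|\le1/2$. The map $\psi_n\mapsto(-1)^n\overline{\psi_n}$ shows that the spectrum is symmetric under $\lambda\mapsto-\bar\lambda$. It remains to exclude the points of the triangle with $x\ge1/2$.

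Suppose that $\psi(0)=0$ at such a point. By (iii) the function $\psi$ is then bounded near $n=-1$. Put
$$\psi^*(n)=\overline{\psi(-\bar n)},\qquad \omega(n)=(1-e^{-2\pi in})^{-1}.$$
The product $\psi^*\omega$ is analytic for $|\re n|<1$. Multiply (\ref{model}) by it and integrate over $n=i\xi$, $\xi\in\mathbb R$. By (\ref{vert}) all integrands decay exponentially. In the term with $\psi(n\pm1)$ move the line of integration to $\re n=\mp1/2$. We get
$$\int\Lambda(i\xi)\frac{|\psi(i\xi)|^2}{1-e^{2\pi\xi}}\,d\xi=\frac{P(1/2)+P(-1/2)}2,\qquad P(\sigma):=\int|\psi^2\omega|(\sigma+i\xi)\,d\xi .$$
The function $\psi^2\omega$ is analytic in the strip, so $P$ is convex and the right side is at least $P(0)$. With the positive measure $d\mu=|\psi^2\omega|(i\xi)\,d\xi$ this reads
\begin{equation}\label{sect}
c+\int_{\xi<0}\bigl(1-\lambda-gv(i\xi)\bigr)\,d\mu+\int_{\xi>0}\bigl(1+\lambda+gv(i\xi)\bigr)\,d\mu=0,\qquad c\ge0 .
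\end{equation}

Let $\beta=2/K=\pi\varepsilon/8$. In our part of the triangle $-\beta\le\arg g\le0$ and $|\arg(1\pm\lambda)|\le\beta$. By (iii), the argument of $-gv(i\xi)$ lies in $[-\pi+3\beta,-\pi/2]$ for $\xi<0$, and that of $gv(i\xi)$ lies in $[-\pi/2-\beta,0]$ for $\xi>0$. So all terms in (\ref{sect}) lie in the sector $-\pi+3\beta\le\arg\le\beta$, whose opening is less than $\pi$. They are not all zero, which is a contradiction. \hfill$\square$

For $\lambda=\cos\theta$ near $[-\rho,\rho]$, $0<\re\theta<\pi$, put $\psi_n^\pm(\lambda)=\psi_n(e^{\mp i\theta})$. Both solutions are analytic across the real axis, and $\psi^+$ is the decaying one for $y>0$.

\begin{lemma}\label{two}
There are $c_1,C_1>0$, depending only on $\rho$ and $\varepsilon$, and $h_0>0$, such that for $|x|\le\rho$, $0\le y\le h_0$
\begin{equation}\label{pm}
|\psi_n^+|\le C\exp(C_1S_n-c_1ny),\qquad |\psi_n^-|\le C\exp(C_1ny-c_1S_n).
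\end{equation}
In this rectangle $\psi_0^-$ and the Wronskian of $\psi^\pm$ do not vanish, and $|\psi_0^+|\ge cy^l$ for some $c>0$ and $l$.
\end{lemma}

\noindent{\it Proof.} For $z=e^{\mp i\theta}$ we have $\mp\log|z|\asymp y$. For real $\lambda$ also $-\re\frac{2zg}{1-z^2}=\pm1/\sin\theta$. So (\ref{pm}) follows from (\ref{ratio}), which also shows that $\psi^+$ and $\psi^-$ are independent.

For real $\lambda$ we have $\psi_n^-\to0$, and Green's identity gives
$$\im\bigl(\psi_1^-\overline{\psi_0^-}\bigr)=2\sum_{n\ge1}v_n|\psi_n^-|^2>0 .$$
So $\psi_0^-\ne0$ near $[-\rho,\rho]$. Finally, $\psi_0^+$ is analytic there and has finitely many zeros. \hfill$\square$

The function $\tilde m=\psi_1(z)/\psi_0(z)$, $|z|<1$, is meromorphic off $[-1,1]$ and has finitely many poles. We write
$$L(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad t^{\sigma_3}=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}.$$
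Let $\Phi_n(\lambda)$ be the transfer matrix of (\ref{model}), which maps $(\psi_1,\psi_0)^T$ to $(\psi_{n+1},\psi_n)^T$. It is a polynomial with determinant $1$. Put $\gamma_n=\prod_{j\le n}(2+2Kv_j)$. The Neumann series for the resolvent of $\tilde J$ shows that $\psi_n/\psi_0\sim\gamma_n^{-1}\lambda^{-n}$ as $\lambda\to\infty$. Hence
\begin{equation}\label{Y0}
\Phi_nL(\tilde m)=\bigl(I+\tilde Y_n\lambda^{-1}+O(\lambda^{-2})\bigr)(\gamma_n\lambda^n)^{\sigma_3},
\end{equation}
where
\begin{equation}\label{Y1}
(\tilde Y_n)_{11}=-\sum_{j\le n}\frac{iv_j}{1+Kv_j},\quad (\tilde Y_n)_{12}=\frac1{2+2Kv_{n+1}},\quad (\tilde Y_n)_{21}=\frac1{2+2Kv_n}.
\end{equation}

\section{The matrix with a prescribed spectrum.}

Let $Z$ be an interior sequence which satisfies (L) and has all but finitely many points in $\mathbb C_+$. We construct the matrix required in (a$'$).

The parameters are chosen in the following order. Take the envelope $w$ from Lemma \ref{env} and $s=2/\varepsilon$ in (\ref{flat}). This fixes $c_1$, $C_1$ and $C_*$. Put $c_2=c_1/(2C_1)$ and $v=Aw$, where $A$ is a large constant. If $c_2A\ge4$ and $y\ge c_2v_n/2$, then $y/2\ge w_n$, and Lemma \ref{env} gives $M(y/2)\le CS_n/A$ with $C$ independent of $A$. By (\ref{Fb}) and (i) we can therefore fix $A$ so that, whatever the heights $h_1,h_2$,
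\begin{equation}\label{A}
|F|\le Ce^{c_1S_n/2}\quad\text{for }y\ge c_2v_n/2,\qquad\quad e^{-c_1S_n/2}\le n^{-3}.
\end{equation}
Now build the model with this $v$, and take $F$ and $u$ from Section 3 with $h_2<h_0$. On $\Gamma$ we have
\begin{equation}\label{onG}
|F|^{\pm1}\le\exp(Cy^{-1/\varepsilon}),\qquad|\db F|\le C\exp\left(-\tfrac12y^{-2/\varepsilon}\right).
\end{equation}

We turn to the Weyl function. Let $r$ be the ratio of two monic polynomials. The zeros of the numerator are the points of $Z$ outside $\Omega$, and those of the denominator are the poles of $\tilde m$, all with multiplicities. None of these points lies in $\overline\Omega\cup[-1,1]$. Put
$$D_0=re^u,\qquad D=D_0F .$$
The function $D$ is meromorphic off $[-1,1]$, and $D=\lambda^k(1+\delta\lambda^{-1}+\dots)$ at infinity for some integer $k$. Its order at each point is the multiplicity of that point in $Z$ minus the order of the pole of $\tilde m$.

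In $\Omega$ put $m^\pm=\psi_1^\pm/\psi_0^\pm$. Then $m^+=\tilde m$, and $m^+-m^-$ has no zeros or poles, by Lemma \ref{two}. Define
$$m^\flat=m^-+\frac{m^+-m^-}F\quad\text{in }\Omega,\qquad m^\flat=\tilde m\quad\text{off }\Omega .$$
The function $D_0^{-2}m^\flat$ is meromorphic off $\Gamma\cup[-1,1]$, and its poles in $\Omega$ are exactly $Z\cap\Omega$. Its $\db$-derivative on $\Gamma$ is bounded, by (\ref{onG}). Let $H_0$ be the Cauchy transform of $-\mathbf 1_\Gamma\,\db(D_0^{-2}m^\flat)$. Then
\begin{equation}\label{m}
m=D_0^{-2}m^\flat+H,\qquad H=H_0+H_1,
\end{equation}
is meromorphic off $[-1,1]$ for any rational $H_1$. We call $m$ {\it admissible} if $H_1$ has no poles in $\Gamma\cup[-1,1]$, $m(\infty)=0$, and the poles of $m$, with their orders, are exactly $Z$. Admissible functions exist, since only finitely many principal parts need to be corrected.

For an admissible $m$ put
$$U=L(m)D^{-\sigma_3}L(-\tilde m).$$

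\begin{lemma}\label{ext}
For large $n$ there is a continuous function $U_n:\mathbb C\to SL_2(\mathbb C)$ with bounded derivative $\db U_n$, which equals $U$ outside a fixed disk, and such that
$$W_n:=\Phi_n\,U_n^{-1}\,\db U_n\,\Phi_n^{-1}=O(n^{-2})$$
uniformly in $\mathbb C$.
\end{lemma}

\noindent{\it Proof.} The proof has three steps.

1. {\it Factorization.} By (\ref{m}),
$$U=TR,\qquad T=L(H)D_0^{-\sigma_3},\qquad R=L(m^\flat)F^{-\sigma_3}L(-\tilde m).$$
Apart from finitely many poles off $\Gamma\cup[-1,1]$, the matrix $T$ is continuous in the whole plane, with bounded $\db$-derivative. Off $\Omega$ we have $R=I$.

In $\Omega$ put $\mathbf q_\pm=(m^\pm,1)^T$, and define nilpotent matrices by $\mathcal N_\pm\mathbf q_\mp=\mathbf q_\pm$, $\mathcal N_\pm\mathbf q_\pm=0$. From the definition of $R$,
$$R\,\mathbf q_+=\mathbf q_++(F-1)\mathbf q_-,\qquad R(\mathbf q_+-\mathbf q_-)=F^{-1}(\mathbf q_+-\mathbf q_-).$$
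These relations are equivalent to
\begin{equation}\label{fact}
R=\bigl(I+(F-1)\mathcal N_-\bigr)\bigl(I+(1-F^{-1})\mathcal N_+\bigr).
\end{equation}
We have $\mathcal N_\pm\xi=\mathbf q_\pm\det(\mathbf q_\pm,\xi)/\det(\mathbf q_\pm,\mathbf q_\mp)$ and $\det\Phi_n=1$. So Lemma \ref{two} gives
\begin{equation}\label{nil}
\|\Phi_n\mathcal N_-\Phi_n^{-1}\|\le Ce^{2C_1ny-2c_1S_n},\qquad
\|\Phi_n\mathcal N_+\Phi_n^{-1}\|\le Cy^{-l}e^{2C_1S_n-2c_1ny}.
\end{equation}

2. {\it Removal of the two factors.} Let $\eta_n(y)$ be a smooth function which decreases from $1$ to $0$ on $[c_2v_n/2,c_2v_n]$, with $|\eta_n'|\le C/v_n\le Cn$. Put $V_n=I-\eta_n(F-1)\mathcal N_-$. Define $U_n=T$ off $\Omega$, and in $\Omega$
$$U_n=U\bigl(I-(1-F^{-1})\mathcal N_+\bigr)V_n=T\bigl(I+(1-\eta_n)(F-1)\mathcal N_-\bigr).$$
The second expression shows that $U_n=T$ near the real axis, and that the zeros of $F$ cause no singularities. So $U_n$ is continuous except at the poles of $T$. Since $U$ is meromorphic, the first expression gives
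\begin{equation}\label{dbU}
U_n^{-1}\db U_n=-\frac{\db F}{F^2}\,V_n^{-1}\mathcal N_+V_n-\db\bigl(\eta_n(F-1)\bigr)\mathcal N_- .
\end{equation}
Away from $\overline\Omega$ and the poles of $T$, the function $U_n$ is analytic.

The second term in (\ref{dbU}) is supported in $y\le c_2v_n$. There $2C_1ny\le c_1nv_n\le c_1S_n$, so the first norm in (\ref{nil}) is at most $Ce^{-c_1S_n}$. By (\ref{A}) and (\ref{onG}), the contribution of this term to $W_n$ is $O(ne^{-c_1S_n/2})=O(n^{-2})$.

The first term is supported in $\Gamma$. By what we have just seen, $\|\Phi_nV_n^{\pm1}\Phi_n^{-1}\|\le C(1+|F|)$. By (i), $2C_1S_n-c_1ny\le Cy^{1-1/\varepsilon}$. So (\ref{onG}) and (\ref{nil}) bound the contribution of this term by
$$C\exp\left(-\tfrac12y^{-2/\varepsilon}+Cy^{-1/\varepsilon}-c_1ny\right),$$
which is uniformly smaller than any power of $1/n$.

3. {\it The poles of $T$.} Let $\mu$ be one of them. Near $\mu$ write $\tilde m=\tilde g/\tilde f$, where $\tilde f,\tilde g$ are analytic with no common zero. Put $f_1=D\tilde f$ and $g_1=mf_1$. By the choice of $D$ and $m$, these two functions are also analytic with no common zero. Let $\mathcal C_1$ and $\tilde{\mathcal C}$ be analytic matrices of determinant $1$ with second columns $(g_1,f_1)^T$ and $(\tilde g,\tilde f)^T$. The matrices $L(m)f_1^{-\sigma_3}$ and $L(\tilde m)\tilde f^{-\sigma_3}$ have the same second columns and determinants. Hence
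$$U=\mathcal C_1L(\beta)^T\tilde{\mathcal C}^{-1}=\mathcal C_1\tilde{\mathcal C}^{-1}(I+\beta\mathcal N).$$
Here $\beta$ is meromorphic, and $\mathcal N$ is an analytic nilpotent matrix whose range is spanned by $(\tilde g,\tilde f)^T$.

If $\mu\in\Omega$, then $\mathcal N_+$ is a scalar multiple of $\mathcal N$, and $V_n=I$ near $\mu$ for large $n$. So in every case $U_n=\mathcal C(I+\beta_1\mathcal N)$ near $\mu$, with $\mathcal C$ analytic and $\beta_1$ meromorphic, both independent of $n$. In a small disk around $\mu$ replace $\beta_1$ by $(1-\eta)\beta_1$, where $\eta$ is a smooth cutoff equal to $1$ near $\mu$. This removes the pole and adds the term $-\beta_1\,\db\eta\;\Phi_n\mathcal N\Phi_n^{-1}$ to $W_n$. This term is exponentially small, because $(\tilde g,\tilde f)^T$ are the initial data of the decaying solution. \hfill$\square$

Expand $m=\sum_{j\ge0}s_j\lambda^{-j-1}$, and let $\mathcal H_N=\det(s_{i+j})_{i,j=0}^{N-1}$.

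\begin{lemma}\label{asym}
If $m$ is admissible, then $\mathcal H_N\ne0$ for all large $N$. If $\mathcal H_N\ne0$ for all $N\ge1$, then $m/s_0$ is the Weyl function of a semi-infinite Jacobi matrix with $a_n=c_n\ne0$ and $d_n=O(v_n)$.
\end{lemma}

\noindent{\it Proof.} For large $n$ the equation
$$E_n(\lambda)=I+\frac1\pi\iint\frac{E_n(\zeta)W_n(\zeta)}{\lambda-\zeta}\,dA(\zeta)$$
is solved by a Neumann series in the space of bounded continuous functions. We have $\db E_n=E_nW_n$, and $E_n=I+E_n'\lambda^{-1}+O(\lambda^{-2})$ at infinity with $E_n'=O(n^{-2})$. The matrix $\Phi=E_n\Phi_nU_n^{-1}$ is continuous and satisfies $\db\Phi=0$, so it is entire. Near infinity $U_n=U$, and (\ref{Y0}) gives
$$\Phi L(m)=E_n\Phi_nL(\tilde m)D^{\sigma_3}=\bigl(I+Y_n\lambda^{-1}+O(\lambda^{-2})\bigr)(\gamma_n\lambda^{n+k})^{\sigma_3},$$
where $Y_n=\tilde Y_n+\operatorname{diag}(\delta,-\delta)+O(n^{-2})$.

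By part $1^0$ of the Appendix, $\mathcal H_{n+k}\ne0$. If all the $\mathcal H_N$ are nonzero, then (\ref{Y1}) and (\ref{coef}) give
$$b_{n+k}=\frac{iv_{n+1}}{1+Kv_{n+1}}+O(n^{-2}),\qquad a^2_{n+k-1}=\frac1{4(1+Kv_n)(1+Kv_{n+1})}+O(n^{-2}).$$
We choose the square roots close to $1/2$ and recall that $v_n\ge v_1/n$. \hfill$\square$

\smallskip
\noindent{\it Proof of Theorems $1$ and $2$.} In view of Propositions \ref{nec} and \ref{equiv}, it remains to derive (a$'$) and (a) from (L).

Let $Z$ be as above and let $m$ be admissible. By Lemma \ref{asym}, $\mathcal H_N\ne0$ for $N>N_0$. Take distinct points $\mu_1,\dots,\mu_{N_0}$ of $Z$ and put
$$m_t=m+\sum_{j=1}^{N_0}\frac{t_j}{\lambda-\mu_j}.$$
This function is admissible for all small $t\in\mathbb C^{N_0}$. Its Hankel determinants are polynomials in $t$. For $N>N_0$ they do not vanish at $t=0$. For $N\le N_0$ the coefficient of $t_1\cdots t_N$ is $\prod_{i<j\le N}(\mu_i-\mu_j)^2\ne0$. So there is a small $t$ at which none of these countably many polynomials vanishes. Lemma \ref{asym}, applied to $m_t$, gives a matrix $J$ of the class. By part $2^0$ of the Appendix, $\sigma_d(J)=Z$. For sequences in the lower half-plane we take complex conjugates. This proves (a$'$).

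A general interior sequence is the union of two sequences, each of which is empty or is interior and one-sided. Both inherit (L). Take the corresponding semi-infinite matrices, with $J_0$ for the empty sequence. Reflect one of them to the negative half line and join them by $a_{-1}=c_{-1}=0$. This proves (a). \hfill$\square$

\section{Nontangential and two-sided accumulation.}

\noindent{\it Proof of Theorem $3$.} We use condition (c) and, by symmetry, work in the upper half-plane.

For the first statement it suffices to show that $\|G\|<\infty$ implies $G(\nu+iy)\le C\varphi_p(y)$ for $|\nu|\le\rho<1$ and small $y$. The function $G$ is locally bounded and tends to $0$ on the real axis. Let $H_r$ be its least harmonic majorant in the half-disk $\mathbb D_r=\{|\lambda-\nu|<r,\ y>0\}$, and put $\phi(r)=\partial_yH_r(\nu)$. Then $\phi$ is nondecreasing and bounded for small $r$, and $H_r\asymp\phi(r)y$ in $\mathbb D_{r/2}$. This gives $G\le Cy$ and settles the case $p<2$.

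For $p=2$ we use an argument of Carleman's type. Write $G=H_r-\int_{\mathbb D_r}g_r(\cdot,w)\,d\mu(w)$, where $g_r$ is the Green function of $\mathbb D_r$ and $\mu$ is the Riesz measure. Put $\mu_r=\int_{\mathbb D_r}\im w\,d\mu$. Since $\partial_yg_r(\nu,w)=2\im w\,(|w-\nu|^{-2}-r^{-2})$, we have
$$\phi(2r)-\phi(r)\ge\tfrac32r^{-2}\mu_r .$$
On the other hand, the integral of $g_r(x+iy,w)$ in $x$ is at most $2\pi\im w$. Integrating $G$ over $|x-\nu|\le r/4$ at a height $y\le r/4$, we get
$$\|G\|y^2\ge c\,\phi(r)ry-2\pi\mu_r .$$
The choice $y=c'\phi(r)r$ with small $c'$ gives $\mu_r\ge cr^2\phi(r)^2$. Thus $\phi(2r)-\phi(r)\ge c\phi(r)^2$. As $\phi$ is bounded, $1/\phi(r)\ge1/\phi(2r)+c$ whenever $\phi(r)>0$. Hence $\phi(r)\le C/\log(1/r)$, and $G(\nu+iy)\le Cy\phi(2y)\le C\varphi_2(y)$.

For the second statement let $\lambda_j\to\nu$, and put $\zeta=(\lambda-\nu)/i=re^{i\vartheta}$. We define test functions for $y>0$ and extend them by zero. For $p<2$ choose $0<\delta<1$ with $(1+\delta)(p-1)\le1$ and put
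$$G=\bigl(\re(\zeta+\zeta^{1+\delta})\bigr)_+ .$$
Then $G\le Cy$, and $G=0$ unless $r^{1+\delta}\le Cy$. So $I_G(y)\le Cy^p$. For $p=2$ put $\ell=\log(10/r)$ and
$$G=\left(\re\frac{\zeta}{\log(10/\zeta)}\right)_+=\frac{(y\ell-r\vartheta\sin\vartheta)_+}{\ell^2+\vartheta^2}.$$
Then $G\le y/\ell$, and $G=0$ unless $r\le Cy\ell$. On this set $\ell\asymp\log(10/y)$, so $I_G(y)\le Cy^2$. In both cases $G\ge c\varphi_p(y)$ near the vertex of any Stolz angle at $\nu$, and (c) applies. \hfill$\square$

\smallskip
\noindent{\it Proof of Theorem $4$.} If $a_nc_n=0$, the matrix is block triangular. Dropping a finite block, we may assume that $a_nc_n\ne0$ for all $n$. Put $N=\min N^\pm$ and $M=M_\alpha(r)$. With the notation of Lemma \ref{det}, the function $u_n=\log\|(\pi_n,\pi_{n-1})\|$ is subharmonic in $\lambda$. In the disk $|\lambda-\nu|\le3r$ it differs from $\log\|X_n\|$ by a bounded amount. One step (\ref{step}) changes $\log\|X_n\|$ by at most $C(|y|+d_n+d_{n-1})$ in either direction.

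Fix a small $\eta>0$. Let $n_0$ be the least index such that $d_n\le c\eta r$ for $n\ge n_0-1$, where $c$ is a small constant. Then $rn_0+\sum_{n\le n_0}d_n\le C_\eta M$, so $|u_{n_0}|\le C_\eta M$ in the disk.

In the two parts of the disk where $|y|>\eta r/2$, the inverses of the steps with $n\ge n_0$ preserve the cone $|X^{(1)}|\le|X^{(2)}|$. So there is a solution which equals $(s(\lambda),1)^T$ at $n_0$, with $s$ analytic and $|s|\le1$, and whose norm at $n_0+l$ is at most $Ce^{-c|y|l}$. Write
$$X_{n_0}=X^{(2)}_{n_0}\,(s,1)^T+w(\lambda)\,(1,0)^T .$$
Up to a nonvanishing factor, $w$ is the value of the decaying solution at $n=-1$, which is the denominator of the Weyl function. By part $2^0$ of the Appendix its zeros are the eigenvalues of $J$. Since $\log|w|\le C_\eta M$, comparison with the Green functions of the two parts gives
$$\log|w|\le C_\eta M-c_\eta N\quad\text{on the arcs }|\lambda-\nu|=r,\ |y|\ge\eta r .$$
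On these arcs
$$\|X_{n_0+l}\|\le e^{C_\eta M}\left(e^{-c|y|l}+e^{Crl-c_\eta N}\right).$$
Take $l=[c'_\eta N/r]$, with $c'_\eta$ so small that the first term dominates. On the rest of the circle, which has relative length $O(\eta)$, we have $u_{n_0+l}\le C_\eta M+Crl$. At the center $u_{n_0+l}(\nu)\ge-C_\eta M-C\eta rl$. The mean value inequality now yields
$$(c-C\eta)\,rl\le C_\eta M ,$$
where $c$ and $C$ do not depend on $\eta$. For small $\eta$ this gives $N\le CM$. \hfill$\square$

\section{Appendix.}

We recall two facts about complex Jacobi matrices and formal orthogonal polynomials (see [16,21]).

$1^0$. {\it Hankel determinants.} Let $m=\sum s_j\lambda^{-j-1}$ be analytic at infinity. Suppose that for some $N\ge1$, $\gamma\ne0$ and an entire matrix $\Phi$
$$\Phi L(m)=\bigl(I+Y\lambda^{-1}+O(\lambda^{-2})\bigr)(\gamma\lambda^N)^{\sigma_3}.$$
Then $\mathcal H_N\ne0$. Indeed, $\det\Phi=1$ by Liouville's theorem. If $\mathcal H_N=0$, there are polynomials $P\ne0$ and $P_1$ with $\deg P<N$ and $Pm+P_1=O(\lambda^{-N-1})$. The row $(P,P_1)\Phi^{-1}=(P,Pm+P_1)(\Phi L(m))^{-1}$ is then entire and $O(1/\lambda)$. So it vanishes, which is impossible.

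Now suppose that all Hankel determinants are nonzero. For each $n$ there is a unique monic polynomial $P_n$ of degree $n$ such that $P_nm$ differs from a polynomial by $\tau_n\lambda^{-n-1}+\dots$, and $\tau_n\ne0$. These polynomials satisfy
$$P_{n+1}=(\lambda-b_n)P_n-a_{n-1}^2P_{n-1},\qquad a_{n-1}^2=\tau_n/\tau_{n-1}.$$
The Jacobi matrix $J$ with these entries and $c_n=a_n$ has the moments $(J^je_0,e_0)=s_j/s_0$. If it is bounded, its Weyl function $((\lambda-J)^{-1}e_0,e_0)$ equals $m/s_0$. By uniqueness the first column of $\Phi$ is $(\gamma P_N,\ P_{N-1}/(\gamma\tau_{N-1}))^T$. Comparing coefficients, we get
\begin{equation}\label{coef}
Y_{11}=-\sum_{j<N}b_j,\qquad Y_{12}Y_{21}=a_{N-1}^2 .
\end{equation}

$2^0$. {\it Multiplicities.} Let $J$ be semi-infinite with $d_n\to0$ and $a_nc_n\ne0$. Then the poles of its Weyl function off $[-1,1]$, counted with their orders, form $\sigma_d(J)$. Indeed, an eigenvector is determined by its first entry. So the algebraic multiplicity of an eigenvalue $\mu$ equals the order of the pole of the resolvent. The leading Laurent coefficient $B\ne0$ satisfies $JB=BJ=\mu B$, whence $(BJ^ke_0,J^{*l}e_0)=\mu^{k+l}(Be_0,e_0)$. The vector $e_0$ is cyclic for $J$ and $J^*$, so $(Be_0,e_0)\ne0$.

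\section{References}

\noindent 1. {\it Pavlov B.S.} On a nonselfadjoint Schr\"odinger operator I // Problems of mathematical physics. LGU, 1966. V.1. P.102--132.

\noindent 2. {\it Pavlov B.S.} On a nonselfadjoint Schr\"odinger operator II // Problems of mathematical physics. LGU, 1967. V.2. P.133--157.

\noindent 3. {\it Egorova I., Golinskii L.} On limit sets for the discrete spectrum of complex Jacobi matrices // Sb. Math. 2005. V.196. P.817--844.

\noindent 4. {\it Hansmann M.} An eigenvalue estimate and its application to non-selfadjoint Jacobi and Schr\"odinger operators // Lett. Math. Phys. 2011. V.98. P.79--95.

\noindent 5. {\it Borichev A., Frank R.L., Volberg A.} Counting eigenvalues of Schr\"odinger operators with fast decaying complex potentials // arXiv:1811.05591.

\noindent 6. {\it Borichev A., Golinskii L., Kupin S.} A Blaschke-type condition and its application to complex Jacobi matrices // Bull. Lond. Math. Soc. 2009. V.41. P.117--123.

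\noindent 7. {\it Hansmann M., Katriel G.} Inequalities for the eigenvalues of non-selfadjoint Jacobi operators // Complex Anal. Oper. Theory. 2011. V.5. P.197--218.

\noindent 8. {\it B\"ogli S., \v Stampach F.} On Lieb--Thirring inequalities for one-dimensional non-self-adjoint Jacobi and Schr\"odinger operators // J. Spectr. Theory. 2021. V.11. P.1391--1413.

\noindent 9. {\it B\"ogli S., Petpradittha S.} Optimal Lieb--Thirring type inequalities for Schr\"odinger and Jacobi operators with complex potentials // arXiv:2510.02288.

\noindent 10. {\it B\"ogli S.} Schr\"odinger operator with non-zero accumulation points of complex eigenvalues // Comm. Math. Phys. 2017. V.352. P.629--639.

\noindent 11. {\it Cuenin J.-C.} Schr\"odinger operators with complex sparse potentials // arXiv:2102.12706.

\noindent 12. {\it Korenblum B.} An extension of the Nevanlinna theory // Acta Math. 1975. V.135. P.187--219.

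\noindent 13. {\it Khabibullin B.N.} Zero (sub)sets for spaces of holomorphic functions and (sub)harmonic minorants // arXiv:math/0412359.

\noindent 14. {\it Horsley S.A.R., Artoni M., La Rocca G.C.} Spatial Kramers--Kronig relations and the reflection of waves // Nature Photonics. 2015. V.9. P.436--439.

\noindent 15. {\it Longhi S.} Kramers--Kronig potentials for the discrete Schr\"odinger equation // Phys. Rev. A. 2017. V.96. 042106.

\noindent 16. {\it Fokas A.S., Its A.R., Kitaev A.V.} The isomonodromy approach to matrix models in 2D quantum gravity // Comm. Math. Phys. 1992. V.147. P.395--430.

\noindent 17. {\it McLaughlin K.T.-R., Miller P.D.} The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights // Int. Math. Res. Pap. 2006. Art. 48673.

\noindent 18. {\it Gohberg I., Krein M.} Introduction to the theory of linear nonselfadjoint operators // Amer. Math. Soc. 1969.

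\noindent 19. {\it Dyn'kin E.M.} The pseudoanalytic extension // J. Anal. Math. 1993. V.60. P.45--70.

\noindent 20. {\it Hardy G.H., Littlewood J.E., P\'olya G.} Inequalities // Cambridge University Press. 1952.

\noindent 21. {\it Beckermann B.} Complex Jacobi matrices // J. Comput. Appl. Math. 2001. V.127. P.17--65.

\end{document}
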